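\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\uE}{\underline{E}}
\newcommand{\oE}{\overline{E}}
\newcommand{\uF}{\underline{F}}
\newcommand{\rt}{{\{1+\}}}
\newcommand{\lt}{{\{1-\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A short proof of the phase transition\\
for degenerate random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes and Salisbury showed, for a class of i.i.d.\ random directed graphs on
$\Z^d$ that includes the orthant model, that the filled-in forward cluster is
the forward cluster of a monotone model, and that this monotone model has a
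non-trivial phase transition. We give short, self-contained proofs of both
results, and of the matching result for backward clusters. No dual surface is
needed: the phase is decided by whether the origin almost surely connects to
one particular neighbour.
\end{abstract}

\section{Introduction}
Let $d\ge2$, let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and let $o$
be the origin. Write $\mc{E}_+=\{e_1,\dots,e_d\}$, $\mc{E}_-=-\mc{E}_+$ and
$\mc{E}=\mc{E}_+\cup\mc{E}_-$. In the \emph{orthant model} each site
independently receives the arrows $\mc{E}_+$ with probability $p$, and the
arrows $\mc{E}_-$ otherwise. Giving the sites of the second kind all of
$\mc{E}$ produces the \emph{half-orthant model}. Holmes and Salisbury
\cite{HS} proved two facts about the set of sites that can be reached from $o$.
\begin{itemize}
\item Filling in this set for the orthant model, in the direction $e_1$,
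gives exactly the corresponding set for the half-orthant model.
\item The latter set is all of $\Z^d$ below a critical value $p_c\in(0,1)$,
and has a boundary above $p_c$.
\end{itemize}
Their theorems cover a wider class of models. The purpose of this note is to
prove them more simply, in the same generality.

\subsection{Models and main results}
Fix subsets $E_1,\dots,E_k$ and $F_1,\dots,F_\ell$ of $\mc{E}$, and
probability vectors $\bs{r}=(r_1,\dots,r_k)$ and $\bs{q}=(q_1,\dots,q_\ell)$.
Attach to the sites $x\in\Z^d$ i.i.d.\ triples $(U_x,I_x,J_x)$, where $U_x$ is
uniform on $(0,1)$ and independent of $(I_x,J_x)$, and where $I_x$ and $J_x$
have laws $\bs{r}$ and $\bs{q}$. Given $p\in[0,1]$, put
$\Omega_+=\{x:U_x<p\}$, $\Omega_-=\Z^d\setminus\Omega_+$, and
\[
\mc{G}_x=\begin{cases}E_{I_x},&x\in\Omega_+,\\ F_{J_x},&x\in\Omega_-,\end{cases}
\qquad\qquad
\mc{G}^*_x=\begin{cases}E_{I_x},&x\in\Omega_+,\\ \mc{E},&x\in\Omega_-.\end{cases}
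\]
Draw an arrow from $x$ to $x+e$ for each $e\in\mc{G}_x$, and write $x\to y$ if
some path of arrows, possibly of length $0$, leads from $x$ to $y$. The
forward, backward and mutual clusters of the origin are
\[
\mc{C}_o=\{x:o\to x\},\qquad \mc{B}_o=\{x:x\to o\},\qquad
\mc{M}_o=\mc{C}_o\cap\mc{B}_o .
\]
A star indicates that $\mc{G}^*$ is used in place of $\mc{G}$. Set
$\uE=\bigcap_iE_i$, $\oE=\bigcup_iE_i$ and $\uF=\bigcap_jF_j$. The two
hypotheses of \cite{HS} are as follows.

\begin{condition}\label{cond1}
$d\ge2$, $e_1\in\uE$, $\oE\subset\mc{E}_+$ and $\mc{E}\setminus\uE\subset\uF$.
\end{condition}

\begin{condition}\label{cond2}
Condition \ref{cond1} holds, with $\ell=1$ and $F_1=\mc{E}$.
\end{condition}

If $\mc{G}$ satisfies Condition \ref{cond1} then $\mc{G}^*$ satisfies
Condition \ref{cond2}.

\begin{example}
With $k=\ell=1$, $E_1=\mc{E}_+$ and $F_1=\mc{E}_-$, Condition \ref{cond1}
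holds. Here $\mc{G}$ is the orthant model and $\mc{G}^*$ is the half-orthant
model.
\end{example}

For $A\subset\Z^d$ and $x\in\Z^d$ define
\begin{align*}
A_\rt&=\{z+ne_1:z\in A,\ n\ge0\},& L_x&=\inf\{n\in\Z:x+ne_1\in\mc{C}_o\},\\
A_\lt&=\{z-ne_1:z\in A,\ n\ge0\},& R_x&=\sup\{n\in\Z:x+ne_1\in\mc{B}_o\},
\end{align*}
and write $x_\rt$, $x_\lt$ when $A=\{x\}$. The next three theorems are
Theorems 1--3 of \cite{HS}. (Statement numbers from \cite{HS} refer to its
arXiv version.)

\begin{theorem}\label{thm:fill}
Under Condition \ref{cond1}, for $p\in(0,1]$, almost surely
\[
(\mc{C}_o)_\rt=\mc{C}_o^*\qquad\text{and}\qquad L_x=L^*_x\ \text{ for all }x\in\Z^d.
\]
If $p<1$ then these common values almost surely lie in $[-\infty,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:forward}
Under Condition \ref{cond2} there is a $p_c\in(0,1)$, depending on $d$,
$E_1,\dots,E_k$ and $\bs{r}$, such that almost surely
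\begin{itemize}
\item[] $\mc{C}_o=\Z^d$, if $0\le p<p_c$;
\item[] $L_x$ is finite for all $x\in\Z^d$ (and so $\mc{C}_o\ne\Z^d$), if $p_c<p<1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:backward}
Under Condition \ref{cond2}, with the same $p_c$, almost surely
\begin{itemize}
\item[] $\mc{B}_o=\Z^d$, if $0\le p<p_c$;
\item[] $R_x$ is finite for all $x\in\Z^d$, if $p_c<p<1$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:one}
The finiteness assertions in the arXiv version of \cite{HS} formally include
$p=1$, but this value has to be left out. When $p=1$ every arrow lies in
$\mc{E}_+$, so $\mc{C}_o\subset\Z_+^d$ and $\mc{B}_o\subset-\Z_+^d$. Hence
$L_{-e_2}=\infty$ and $R_{e_2}=-\infty$. The same inclusions show that the
bounds $L_x>-\infty$ and $R_x<\infty$ do persist at $p=1$, and that neither
cluster is $\Z^d$.
\end{remark}

Theorems \ref{thm:forward} and \ref{thm:backward}, with Remark \ref{rem:one},
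immediately give \cite[Corollary 1]{HS}.

\begin{corollary}
Under Condition \ref{cond2}, almost surely $\mc{M}_o=\Z^d$ if $p<p_c$, and
$\mc{M}_o\ne\Z^d$ if $p>p_c$.
\end{corollary}

Our proof identifies the critical point as
\begin{equation}\label{pc}
p_c=\sup\{p:\theta(p)=1\},\qquad\text{where }\theta(p)=\P(o\to-e_1),
\end{equation}
and shows that $2/5\le p_c\le1-1/(8d^2)$. It also shows that one of the two
alternatives in Theorem \ref{thm:forward} holds almost surely at $p=p_c$. It
does not decide which one.

The planar case was treated in \cite{DRE,DRE2}, by means of blocking
functions and a duality with oriented percolation. In general dimension, the
proofs in \cite{HS} pass through random surfaces called barriers. One shows
that $L_x=-\infty$ spreads from one $x$ to all, that a finite $L$ traces out a
barrier, that barriers confine $\mc{C}^*_o$, and that a finite $R$ also traces
out a barrier. The zero--one law is then applied to the existence of a
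barrier, and $p_c>0$ comes from supercritical site percolation. The later paper
\cite{Terraces} recasts the transition of the half-orthant model in terms of
other surfaces, called terraces. For shape theorems and sharpness results in
this setting, see \cite{Shape,Bk}. We know of no earlier proof in general
dimension that avoids surfaces.

Two observations replace all of this. The first is that $(\mc{C}_o)_\rt$ is
closed under the arrows of $\mc{G}^*$, which can be checked one arrow at a
time. The second is that a \emph{single} site $y\in\mc{B}_o$ with
$y\not\to y-e_1$ keeps $\mc{C}_o$ out of a half-line, and that such sites exist
on every line as soon as $\theta(p)<1$. The only outside results we use are the
law of large numbers and the ergodic theorem for i.i.d.\ fields.

Several ingredients are borrowed, although we prove each of them. Sliding along
a line to a site of the required type is a device from the proofs of
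\cite[Lemmas 2 and 4]{HS}. The backward half of our Lemma \ref{lem:lines} is
the opening step in the proof of \cite[Theorem 3]{HS}, and the deduction of
$L_x<\infty$ from $L^*_x<\infty$ is noted in \cite[Section 2]{Bk}. The methods
of Lemma \ref{lem:bounds} are also known. Out-and-back paths with computable
drift are used for planar models in \cite{DRE,DRE2}, and the count of
self-avoiding paths is the one that \cite{HS} takes from
\cite[Theorem 4.2]{DRE}. A similar count appears in Lipschitz percolation
\cite{Lip}.

Section \ref{sec:forward} contains the proofs of Theorems \ref{thm:fill} and
\ref{thm:forward}, and Section \ref{sec:backward} that of Theorem
\ref{thm:backward}.

\section{Forward clusters: Proof of Theorems \ref{thm:fill} and \ref{thm:forward}}
\label{sec:forward}
A \emph{line} will always mean a set $x+\Z e_1$, and a \emph{half-line} a set
$x_\rt$ or $x_\lt$. We call $e_1$ \emph{right} and $-e_1$ \emph{left}. There
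are countably many half-lines, so almost surely all of them meet $\Omega_+$ if
$p>0$, and all of them meet $\Omega_-$ if $p<1$.

Under Condition \ref{cond1}, one can step right from every site of $\Omega_+$
and left from every site of $\Omega_-$. Under Condition \ref{cond2} one can
step right from every site, so that
\begin{equation}\label{right}
\mc{C}_o=(\mc{C}_o)_\rt\qquad\text{and}\qquad\mc{B}_o=(\mc{B}_o)_\lt .
\end{equation}

\begin{lemma}\label{lem:lines}
Under Condition \ref{cond2}, for $p<1$, almost surely both $\mc{C}_o$ and
$\mc{B}_o$ meet every line.
\end{lemma}
\begin{proof}
Let $e\in\mc{E}$. If $z\in\mc{C}_o$, choose $y\in\Omega_-\cap z_\rt$. Then
$z\to y\to y+e$, so $\mc{C}_o$ meets the line through $z+e$. If
$z\in\mc{B}_o$, choose $y\in\Omega_-\cap(z+e)_\lt$. Then $y\to y-e\to z$, so
$\mc{B}_o$ meets the line through $z+e$. Both clusters contain $o$, and the
claim follows by induction on the distance of the line from $o$.
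\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fill}}]
Let $D=(\mc{C}_o)_\rt$. Since $\mc{C}_o\subset\mc{C}^*_o$, applying
\eqref{right} to $\mc{G}^*$ gives $D\subset\mc{C}_o^*$. As $o\in D$, the
reverse inclusion will follow if $x+e\in D$ whenever $x\in D$ and
$e\in\mc{G}^*_x$. For this it is enough to find
\[
y\in\mc{C}_o\cap x_\lt\quad\text{with}\quad e\in\mc{G}_y,
\]
because then $y+e\in\mc{C}_o$ and $x+e\in(y+e)_\rt$. Start at any site of
$\mc{C}_o\cap x_\lt$; there is one since $x\in D$.
\begin{itemize}
\item If $e\in\uE$, walk left until first in $\Omega_+$, which happens since
$p>0$. Call this site $y$. Then $e\in\uE\subset\mc{G}_y$.
\item If $e\notin\uE$, walk right until first in $\Omega_-\cup\{x\}$, and call
this site $y$. If $y\in\Omega_-$ then $e\in\uF\subset\mc{G}_y$. Otherwise
$y=x\in\Omega_+$, and $e\in\mc{G}^*_x=\mc{G}_y$.
\end{itemize}
Both walks (which may have length $0$) follow arrows of $\mc{G}$ and stay in
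$x_\lt$, so $y$ is as required. Thus $D=\mc{C}^*_o$.

Replacing $\mc{C}_o$ by $D$ does not change the infimum that defines $L_x$, so
$L_x=L_x^*$. If $p<1$ then $L^*_x<\infty$ by Lemma \ref{lem:lines}, applied to
$\mc{G}^*$.
\end{proof}

From now on Condition \ref{cond2} is in force. Call $y$ a \emph{cut site} if
$y\not\to y-e_1$. By translation invariance, each site is a cut site with
probability $1-\theta(p)$.

\begin{lemma}\label{lem:cut}
If $\theta(p)=1$ then almost surely there are no cut sites. If $\theta(p)<1$
then almost surely every half-line contains a cut site.
\end{lemma}
\begin{proof}
The first claim holds because $\Z^d$ is countable. For the second, recall that
translation by $e_1$, or by $-e_1$, is ergodic for an i.i.d.\ field on $\Z^d$.
By Birkhoff's theorem, the cut sites therefore have density $1-\theta(p)>0$ in
each of the countably many half-lines, almost surely.
\end{proof}

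\begin{lemma}\label{lem:bounds}
\textup{(a)} $\theta(2/5)=1$.\qquad
\textup{(b)} $\theta\bigl(1-1/(8d^2)\bigr)<1$.
\end{lemma}
\begin{proof}
(a) Let $p=2/5$. For $z\in\Omega_+$, let $z+X_ze_1$ be the first site of
$\Omega_-$ to the right of $z$. For $z\in\Omega_-$, let it be the left end of
the run of consecutive $\Omega_-$ sites containing $z$ on its line. In both
cases $z\to z+X_ze_1\in\Omega_-$, and hence $z\to z+X_ze_1\pm e_2$. For
$j\ge1$ we have $\P(X_z\ge j)=p^j$ and $\P(X_z\le-j)=(1-p)^{j+1}$, so
\[
\mathbb{E}[X_z]=\frac{p}{1-p}-\frac{(1-p)^2}{p}=\frac23-\frac9{10}<0 .
\]
Making the move $z\mapsto z+X_ze_1+e_2$ a total of $n$ times from $o$ gives
$o\to S_ne_1+ne_2$, where $S_n$ is the sum of the $X_z$ used. Each move
examines only its own line, which no earlier move has examined. So $S_n$ is a
sum of $n$ independent copies of $X_o$. In the same way, $n$ moves
$z\mapsto z+X_ze_1-e_2$ from $ne_2$ give $ne_2\to S_n'e_1$, where $S'_n$ has
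the same law as $S_n$. Steps to the right are always allowed, so if $S_n$ and
$S_n'$ are both negative then
\[
o\to S_ne_1+ne_2\to ne_2\to S'_ne_1\to-e_1 .
\]
A union bound gives $1-\theta(p)\le2\P(S_n\ge0)$, which tends to $0$ by the
law of large numbers.

(b) Let $1-p=1/(8d^2)$. If $o\to-e_1$ then a self-avoiding path of arrows
leads from $o$ to $-e_1$. The sum of the coordinates drops by $1$ along it, so
for some $m\ge1$ it has $m$ steps in $\mc{E}_-$ and $m-1$ steps in $\mc{E}_+$.
There are at most $(2d)^{2m-1}$ lattice paths of this length from $o$. Since
$\oE\subset\mc{E}_+$, the $m$ distinct sites from which the $\mc{E}_-$ steps
are taken must all lie in $\Omega_-$. Therefore
\[
\theta(p)\le\sum_{m\ge1}(2d)^{2m-1}(1-p)^m=\frac1{2d}\sum_{m\ge1}2^{-m}<1 .
\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:forward}}]
Define $p_c$ by \eqref{pc}. Raising $p$ can only remove arrows, so $\theta$ is
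non-increasing. Hence $\theta(p)=1$ for $p<p_c$ and $\theta(p)<1$ for $p>p_c$,
and Lemma \ref{lem:bounds} gives $2/5\le p_c\le1-1/(8d^2)$. Now fix $p<1$, and
work on the almost sure event where the conclusions of Lemmas \ref{lem:lines}
and \ref{lem:cut} hold.

If $\theta(p)=1$ there are no cut sites, so any two sites of a line connect to
each other. Since $\mc{C}_o$ meets every line, $\mc{C}_o=\Z^d$.

If $\theta(p)<1$, fix $x\in\Z^d$. By Lemma \ref{lem:lines} and \eqref{right},
$\mc{B}_o$ contains a half-line in $x+\Z e_1$. So this line contains a cut
site $y\in\mc{B}_o$. Then $y-e_1\notin\mc{C}_o$, for otherwise
$y\to o\to y-e_1$. By \eqref{right}, $\mc{C}_o$ misses all of $(y-e_1)_\lt$,
so $L_x>-\infty$. Also $L_x<\infty$, by Lemma \ref{lem:lines}.
\end{proof}

\section{Backward clusters: Proof of Theorem \ref{thm:backward}}
\label{sec:backward}
The last argument works equally well with the roles of the two clusters
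exchanged.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:backward}}]
Work on the same almost sure event. If $p<p_c$ then any two sites of a line
connect to each other. Since $\mc{B}_o$ meets every line, $\mc{B}_o=\Z^d$.

If $p_c<p<1$, fix $x\in\Z^d$. By Lemma \ref{lem:lines} and \eqref{right},
$\mc{C}_o$ contains a half-line in $x+\Z e_1$. So this line contains a cut
site $y$ with $y-e_1\in\mc{C}_o$. Then $y\notin\mc{B}_o$, for otherwise
$y\to o\to y-e_1$. By \eqref{right}, $\mc{B}_o$ misses all of $y_\rt$, so
$R_x<\infty$. Also $R_x>-\infty$, by Lemma \ref{lem:lines}.
\end{proof}

\end{document}
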